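\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sH}{{\sf H}}
\newcommand{\sV}{{\tt V}}
\newcommand{\sC}{{\sf C}}
\newcommand{\sN}{{\sf N}}
\newcommand{\Hf}{\sH^{\rm fld}}
\newcommand{\Hm}{\sH^{\rm max}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
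\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\nin}{\noindent}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\dS}{dS}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Classification of additive nets and pointlike fields\\
on non-compactly causal symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An Euler element in the Lie algebra of a simple Lie group $G$ determines a
non-compactly causal symmetric space $M=G/H$, such as de Sitter space, and a
wedge region in $M$. Every irreducible antiunitary representation is known to
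carry isotone covariant nets of real subspaces on $M$ with the
Bisognano--Wichmann property. We classify the additive ones: there is exactly
one, and it is generated by pointlike fields. Uniqueness persists for semisimple
groups and all representations of bounded mass. Without a mass bound it can
fail, but, for groups with finite center, all additive nets have the same
projections to bounded mass. We also determine all fields of an irreducible
representation: the distribution vectors localized at a point form a real form
of its Harish-Chandra module. The main tools are a multipole expansion of
localized vectors and a growth estimate at the boundary of the crown which is
uniform in the representation.
\end{abstract}

\tableofcontents

\section{Introduction}

Modular localization, introduced by Brunetti, Guido and Longo \cite{BGL02},
produces models of Algebraic Quantum Field Theory (AQFT) from representations of
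a symmetry group. Morinelli, Neeb, \'Olafsson and their collaborators have
extended this method to general Lie groups. They determined which one-parameter
groups can be modular groups \cite{MN24}, described the wedge regions of
non-compactly causal symmetric spaces \cite{MNO24}, and constructed nets on these
spaces \cite{FNO25}. The introduction of \cite{Ne25} names the classification of
such nets as the eventual goal. In the present paper we classify the additive
nets on non-compactly causal symmetric spaces for all irreducible
representations. We first describe the setting and then state the results.

Let $G$ be a connected semisimple Lie group and $h\in\g$ an {\it Euler element},
which means that $\ad h$ is diagonalizable with eigenvalues in $\{-1,0,1\}$. We
assume that $h$ commutes with no simple ideal and that
$\tau_h=e^{\pi i\ad h}$ integrates to $G$. For a Cartan involution $\theta$ with
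$\theta(h)=-h$, the involution $\tau=\theta\tau_h$ leads to a non-compactly
causal symmetric space $M=G/H$ with base point $o=eH$. The basic example is de
Sitter space $\dS^d$, with $G=\SO_{1,d}(\R)_e$ and $h$ a boost generator. The
{\it wedge region} $W\subseteq M$ is the connected component of $o$ in the set on
which the flow of $h$ is future directed, with respect to the maximal invariant
cone. By \cite[Thm.~5.7, Cor.~5.8]{MNO24}, it is also the observer domain of the
geodesic $\gamma(s)=\exp(sh).o$.

An antiunitary representation $(U,\cH)$ of $G_{\tau_h}=G\rtimes\{\1,\tau_h\}$
specifies the standard subspace
\[ \sV=\{v\in\dom(\Delta^{1/2})\colon \Delta^{1/2}v=Jv\},\qquad
 \Delta=e^{2\pi i\,\partial U(h)},\quad J=U(\tau_h).\]
A {\it net} assigns a closed real subspace $\sH(\cO)\subseteq\cH$ to each open
subset $\cO\subseteq M$. The relevant axioms are:
\begin{itemize}
\item[(Iso)] Isotony: $\sH(\cO_1)\subseteq\sH(\cO_2)$ for $\cO_1\subseteq\cO_2$.
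\item[(Cov)] Covariance: $U(g)\sH(\cO)=\sH(g.\cO)$ for $g\in G$.
\item[(BW)] Bisognano--Wichmann property: $\sH(W)=\sV$.
\item[(RS)] Reeh--Schlieder property: $\sH(\cO)+i\sH(\cO)$ is dense for
 $\cO\neq\emptyset$.
\item[(Add)] Additivity: $\sH(\bigcup_j\cO_j)=\overline{\sum_j\sH(\cO_j)}$ for
 every family of open subsets.
\end{itemize}
We speak of a {\it BW net} if (Iso), (Cov) and (BW) hold. Such nets describe the
one-particle spaces of free theories. They also arise from the local algebras of
an interacting theory by applying the hermitian elements to the vacuum.

The axioms prescribe $\sH$ on the translates of $W$, but do not visibly
determine it on any bounded region, and several constructions are in use. One
intersects wedge subspaces and obtains the {\it maximal net}
\[ \Hm(\cO)=\bigcap_{\cO\subseteq g.W}U(g)\sV, \]
which contains every BW net (\cite{BGL02,MN24}). Another one, due to Frahm, Neeb
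and \'Olafsson \cite{FNO25}, starts with a finite-dimensional space of $J$-fixed
$K$-finite vectors $w$, where $K=G^\theta$. It forms the distribution vectors
$\beta(w)=\Delta^{-1/4}w$, which play the role of fields at $o$, and smears them
with real test functions. Using all such $w$ at once gives an additive net $\Hf$,
the {\it field net} (Definition~\ref{def:field}).

On $\dS^d$, a negative multiple $\sC$ of the Casimir operator plays the role of
the squared mass. We say that $U$ has {\it bounded mass} if $\sC$ is bounded from
above and the center of $G$ acts with finitely many characters. Irreducible
representations, their multiples and finite sums of these have bounded mass. Our
main results are:
\begin{itemize}
\item If $U$ has bounded mass, then every additive BW net is equal to $\Hf$
 (Theorem~\ref{thm:unique}). Together with the known existence theorem, this
 shows that, for $G$ simple and $H$ connected, {\it each irreducible antiunitary
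 representation carries exactly one additive BW net}
 (Corollary~\ref{cor:class}).
\item Nets which are not additive are still determined on small scales. If $U$
 has bounded mass, then every BW net satisfying (RS) contains $\Hf$
 (Theorem~\ref{thm:min}). Conversely, each neighborhood $\cO$ of $o$ contains a
 neighborhood $\cO_0$ such that
 \[ \Hm(\cO_0)\subseteq\Hf(\cO) \]
 holds in {\it all} antiunitary representations (Theorem~\ref{thm:gen}).
\item For unbounded mass, uniqueness can fail (Example~\ref{ex:conf}). If the
 center of $G$ is finite and $U$ carries an additive BW net, then $\Hf$ is the
 largest one, and all of them have the same projections to bounded mass
 (Theorem~\ref{thm:general}). There is a corresponding statement for the vacuum
 representation of an interacting theory (Corollary~\ref{cor:vN}).
\item If $U$ is irreducible, then every distribution vector localized at $o$ is
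 of the form $\beta(w)$ with $w$ $K$-finite (Theorem~\ref{thm:statefield}). So
 there are no fields other than those found in \cite{FNO25}, and every field
 automatically has finitely many components under $\fh$.
\end{itemize}

The proofs exploit that $H$ is not compact. A vector $v$ localized very close to
$o$ remains in $\sV$ under a very large compact subset of $H$. Since
$\Delta^{1/4}$ intertwines $\fh_\C$ with $\fk_\C$, the $K$-orbit map of
$\Delta^{1/4}v$ then extends far into the complex domain. Decomposing
$\Delta^{1/4}v=\sum_n w_n$ into $K$-types gives a {\it multipole expansion}
$v=\sum_n\beta(w_n)$ in fields at $o$. In Section~\ref{sec:multi} we show that
this expansion may be summed locally, so that $v$ belongs to the field net. In
Section~\ref{sec:rec} we show that each term is localized in the net from which
$v$ was taken.

We now relate this to earlier work. Pointlike fields have been reconstructed from
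nets on Minkowski space by means of energy bounds and phase space conditions
(\cite{FH81,Bo05}), and from chiral conformal nets by means of dilations
(\cite{FJ96}). The idea to extract fields from vectors localized in shrinking
regions comes from there. On our spaces there is in general neither a positive
energy condition nor a dilation, and we make no phase space assumption. For the
scalar field on $\dS^2$, J\"akel and Mund \cite{JM18} analyze the net defined by
intersections of wedge subspaces with the help of Cauchy data. That generalized
free fields generate different nets in one representation goes back to Landau
\cite{La74}. The map $\beta$ and its intertwining property are taken from
\cite{FNO25}. For irreducible representations, the analytic extension behind
$\beta$ is due to Kr\"otz and Stanton \cite{KS04}, and its polynomial growth to
Simon \cite{Si24}. We need an exponent that is linear in the $K$-type and
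independent of the representation, and give a direct proof
(Theorem~\ref{thm:growth}). The Gaussian regularization in
Section~\ref{sec:rec} is modeled on arguments for unique continuation, as in
\cite{Ta95}.

Two questions are not settled here. We do not decide whether $\Hm$ and $\Hf$
agree exactly on order intervals, which on $\dS^d$ is the question of Haag
duality. We also do not list the proper subnets of $\Hf$ that occur for
unbounded mass.

\medskip
\nin{\bf Notation:}
\begin{itemize}
\item Scalar products are antilinear in the first argument. For a real subspace
 ${\sf K}\subseteq\cH$, we put
 ${\sf K}'=\{u\colon\Im\la u,{\sf K}\ra=0\}$, so that
 ${\sf K}''=\overline{\sf K}$. The real space of $J$-fixed vectors is $\cH^J$.
\item $\partial U(x)$ is the skew-adjoint generator of $U(\exp tx)$. For
 $x\in\g_\C$ and $\xi$ in the Fr\'echet space $\cH^\infty$ of smooth vectors, we
 write $x\xi$ for the derived action.
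\item $\cH^{-\infty}$ is the space of continuous antilinear functionals on
 $\cH^\infty$. For $\eta\in\cH^{-\infty}$ and $\phi\in C_c^\infty(G)$, the vector
 $U(\phi)\eta\in\cH$ is defined by $\la u,U(\phi)\eta\ra=\eta(U(\phi)^*u)$.
\item $\g_j=\ker(\ad h-j\1)$, and $q\colon G\to M$ is the quotient map.
 Neighborhoods in $M$ are open.
\item $\cS_\pi=\{z\in\C\colon 0<\Im z<\pi\}$ and $\N=\{1,2,\ldots\}$.
\end{itemize}

\section{Euler elements, standard subspaces and nets}

This section fixes the setting and collects some elementary facts.

\subsection{The symmetric space}

We keep $G,h,\theta$ and $\tau$ as in the introduction. The group $K$ is
connected, it contains the center $Z(G)$, and $K/Z(G)$ is compact. The eigenspace
decompositions $\g=\fk\oplus\fp$ for $\theta$ and $\g=\fh\oplus\fq$ for $\tau$
refine to
\[ \g=\fh_\fk\oplus\fh_\fp\oplus\fq_\fk\oplus\fq_\fp,\qquad
 \fh_\fk=\fh\cap\fk,\ \text{etc.}\]
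The group $H$ is any open subgroup of $G^\tau$ preserving the causal structure.
All we use about $W$ is that it is an $\exp(\R h)$-invariant neighborhood of $o$.
We endow $\g$ with the euclidean norm $|x|^2=-\tr(\ad x\,\ad\theta x)$, write
$K^h_e\subseteq H$ for the identity component of the centralizer of $h$ in $K$,
and put
\[ B_L:=\{\exp y\colon y\in\fh_\fp,\ |y|\leq L\}\subseteq H .\]

\begin{lem}\label{lem:lie} The following assertions hold:
\begin{itemize}
\item[\rm(a)] $\g_0=\fh_\fk\oplus\fq_\fp$ and
 $\g_1\oplus\g_{-1}=\fh_\fp\oplus\fq_\fk$. On the latter space, $\ad h$ is an
 isometric involution exchanging $\fh_\fp$ and $\fq_\fk$.
\item[\rm(b)] $\Ad(K)\fq_\fk$ spans $\fk$, and $K^h_e$ is compact.
\item[\rm(c)] For each compact subset $K_1\subseteq K$, there is a $d>0$ such
 that every $k\in K_1$ can be written as
 \[ k=\exp(-s[h,y])\,m,\qquad 0\leq s\leq d,\quad y\in\fh_\fp,\quad |y|=1,
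 \quad m\in K^h_e.\]
\end{itemize}
\end{lem}

\begin{proof}
(a) follows from $\tau=\theta\tau_h$, from $h\in\fp$, and from the symmetry of
$\ad h$.

\nin(b) The span of $\Ad(K)\fq_\fk$ is the ideal $\fq_\fk+[\fq_\fk,\fq_\fk]$ of
$\fk$. Its orthogonal complement in $\fk$ is an ideal contained in $\fh_\fk$ which
commutes with $\fq_\fk$ and with $h$. By (a), it commutes with $\g_{\pm1}$. These
subspaces generate $\g$ because $h$ commutes with no simple ideal. So the
complement vanishes. In particular $\fh_\fk\subseteq[\fk,\fk]$, so that $K^h_e$ is
a closed subgroup of the compact group $[K,K]$.

\nin(c) The Riemannian symmetric space $K/K^h_e$ is complete, and its unit speed
geodesics through the base point are $s\mapsto\exp(sz)K^h_e$ with $z\in\fq_\fk$,
$|z|=1$. The image of $K_1$ is bounded. Now apply the Hopf--Rinow Theorem and (a).
\end{proof}

\subsection{The standard subspace}

Let $(U,\cH)$ be an antiunitary representation of $G_{\tau_h}$, so that $U|_G$ is
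a continuous unitary representation and $J$ is a conjugation. We put
\[ A:=i\,\partial U(h)\quad\text{and}\quad U_h(z):=e^{-izA}\quad\text{for }z\in\C.\]
Then $U_h(s)=U(\exp sh)$ for $s\in\R$, $JAJ=-A$, and
$\Delta^{1/4}=U_h(\pi i/2)$. For $v\in\sV$, the map $z\mapsto U_h(z)v$ is
continuous on $\overline{\cS_\pi}$ and holomorphic on $\cS_\pi$. From
$\Delta^{1/2}v=Jv$ we get
\begin{equation}\label{eq:contr}
 \Delta^{1/4}v\in\cH^J\quad\text{and}\quad
 \|\Delta^{1/4}v\|^2=\la v,Jv\ra\leq\|v\|^2\qquad\text{for } v\in\sV.
\end{equation}
The group $U(K^h_e)$ commutes with $A$ and $J$.

Let $\cD\subseteq\cH^\infty$ be the space of those $\xi$ for which
$s\mapsto U_h(s)\xi$ extends to an entire map $\C\to\cH^\infty$. This extension is
$z\mapsto U_h(z)\xi$.

\begin{lem}\label{lem:D} The following assertions hold:
\begin{itemize}
\item[\rm(a)] $\cD$ is dense in $\cH^\infty$, hence a core for each
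 $\partial U(x)$, $x\in\g$. It is invariant under $\g_\C$ and all $U_h(z)$, and
 \begin{equation}\label{eq:comm}
  U_h(z)\,x\,\xi=(e^{z\ad h}x)\,U_h(z)\xi
  \qquad\text{for } x\in\g_\C,\ \xi\in\cD.
 \end{equation}
\item[\rm(b)] If $t\in\R$ and $\xi\in\cH^\infty$ satisfy
 $\cU(\g)\xi\subseteq\dom(e^{tA})$, then $e^{tA}\xi\in\cH^\infty$, and
 \eqref{eq:comm} holds for $\xi$ and $z=it$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $\xi\in\cH^\infty$, each continuous seminorm of $U_h(s)\xi$ grows at most
exponentially in $s$. Hence the vectors
$\sqrt{\nu/\pi}\int_\R e^{-\nu s^2}U_h(s)\xi\,ds$ lie in $\cD$, and they converge
to $\xi$ in $\cH^\infty$ for $\nu\to\infty$. The rest follows by analytic
continuation from real $z$.

\nin(b) For $x\in\g_j$ and $\zeta\in\cD$, (a) yields
\[ \la x\zeta,e^{tA}\xi\ra=\la e^{ijt}x\,e^{tA}\zeta,\xi\ra
 =-e^{-ijt}\la\zeta,e^{tA}x\xi\ra .\]
So $e^{tA}\xi\in\dom(\partial U(x))$ and
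$\partial U(x)e^{tA}\xi=e^{-ijt}e^{tA}x\xi$. By iteration, $e^{tA}\xi$ lies in the
domain of all products of such generators. Therefore it is smooth
(\cite[Thm.~1.1]{Go69}).
\end{proof}

\subsection{The Reeh--Schlieder property}

Part (a) of the next lemma is the usual Reeh--Schlieder argument (see \cite{BB99}
for de Sitter space).

\begin{lem}\label{lem:RS} Let $\sH$ be a BW net.
\begin{itemize}
\item[\rm(a)] If $\sH$ is additive, then it satisfies {\rm(RS)}.
\item[\rm(b)] If $\sH$ satisfies {\rm(RS)}, then $\Delta^{1/4}\sH(\cO)$ is dense
 in $\cH^J$ for each neighborhood $\cO\subseteq W$ of $o$.
\end{itemize}
\end{lem}

\begin{proof}
In (a) we may also assume that $o\in\cO\subseteq W$. Choose an open
$e$-neighborhood $N\subseteq G$ and a neighborhood $\cO_1$ of $o$ with
$N.\cO_1\subseteq\cO$.

\nin(a) Let $\xi\perp\sH(\cO)$ and $v\in\sH(\cO_1)$. The interior $X$ of the zero
set of $f(g)=\la\xi,U(g)v\ra$ contains $N$. Let $g_0\in N$ and
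$h'=\Ad(g_0)^{-1}h$. As $U(g_0)v\in\sV$, each function $s\mapsto f(g\exp sh')$
extends continuously to $\overline{\cS_\pi}$, holomorphically in the interior. If
$g\in X$, it vanishes near $0$ and thus everywhere. Hence
$X\exp(\R h')\subseteq X$. The elements $h'$ span the ideal generated by $h$,
which is $\g$, and so $X=G$. This shows that $\xi\perp\sH(g.\cO_1)$ for all
$g\in G$. By additivity, $\xi\perp\sH(M)\supseteq\sV$, so that $\xi=0$.

\nin(b) Let $\xi\in\cH^J$ be orthogonal to $\Delta^{1/4}\sH(\cO)$ and
$v\in\sH(\cO_1)$. The real analytic function
$s\mapsto\la\xi,U_h(s)\Delta^{1/4}v\ra$ vanishes near $0$, hence on $\R$. It is
the Fourier transform of the measure $e^{\pi\lambda/2}\,d\la\xi,E(\lambda)v\ra$,
where $E$ is the spectral measure of $A$. Therefore $\la E(I)\xi,v\ra=0$ for all
bounded intervals $I$. Now (RS) for $\cO_1$ implies $\xi=0$.
\end{proof}

\section{The field net}

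In this section we define the field net of an arbitrary antiunitary
representation. The main point is the uniform estimate in
Theorem~\ref{thm:growth}.

\subsection{A growth estimate}

For orthonormal bases $(z_j)$ of $\fk$ and $(p_l)$ of $\fp$, consider on
$\cH^\infty$ the operators
\[ \Lambda^2:=-\sum_j z_j^2,\qquad \sC:=\sum_j z_j^2-\sum_l p_l^2,\qquad
 \sN:=\sC+2\Lambda^2=-\sum_j z_j^2-\sum_l p_l^2 .\]
We use the following classical facts (\cite{Nel59,NS59}). These operators are
essentially selfadjoint, and we denote their closures by the same symbols. The
spectral projections of $\sC$ commute with $U(G_{\tau_h})$. Those of $\Lambda\geq0$
commute with $U(K)$, with $J$, and with those of $\sC$. Finally
$\cH^\infty=\bigcap_k\dom(\sN^k)$. For $n\in\N$ we put
\[ P_n:=1_{[0,n]}(\Lambda),\qquad Q_n:=1_{(-\infty,n^2]}(\sC),\qquad
 \cH_n:=P_nQ_n\cH,\qquad \cH_{\rm fin}:=\bigcup_n\cH_n ,\]
and $P_0:=0$. The spaces $\cH_n$ are invariant under $J$ and $U(K)$. If $U$ is
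irreducible, then $U|_G$ is a sum of at most two irreducible representations
(\cite{NO17}). By Harish-Chandra's admissibility theorem, the $\cH_n$ are then
finite-dimensional, and $\cH_{\rm fin}$ is the space $\cH^{[K]}$ of $K$-finite
vectors.

\begin{lem}\label{lem:filt}
We have $\cH_n\subseteq\cH^\infty$ and $\g\cH_n\subseteq\cH_{n+1}$, and
$\|x\xi\|\leq 2n|x|\,\|\xi\|$ for $x\in\g$ and $\xi\in\cH_n$.
\end{lem}

\begin{proof}
On $\cH_n$ we have $0\leq\sN\leq 3n^2$. So $\cH_n\subseteq\cH^\infty$, and the
estimate follows from
\begin{equation}\label{eq:nelson}
 \|x\xi\|^2\leq|x|^2\la\xi,\sN\xi\ra\qquad\text{for } x\in\g,\ \xi\in\cH^\infty .
\end{equation}
The identity $\sum_l(\ad p_l)^2-\sum_j(\ad z_j)^2=\1$ shows that $\Lambda\leq1$ in
the representation of $K$ on $\g_\C$. By Minkowski's inequality,
$\Lambda\leq n+1$ on $\g_\C\otimes\cH_n$. The action map
$\g_\C\otimes\cH_n\to Q_n\cH$ is bounded and $K$-equivariant, so its range lies in
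$\cH_{n+1}$.
\end{proof}

\begin{thm}\label{thm:growth} {\rm(Uniform Growth Theorem)}
There exists $c\in\N$, depending only on $(\g,h)$, such that, for every
antiunitary representation, $n\in\N$ and $|t|<\pi/2$, we have
$\cH_n\subseteq\dom(e^{tA})$ and
\[ \|e^{tA}\xi\|\leq\Big(\frac{2}{\cos t}\Big)^{cn}\|\xi\|
 \qquad\text{for }\xi\in\cH_n .\]
\end{thm}

\begin{proof}
As $Je^{tA}J=e^{-tA}$, it suffices to consider $t\geq0$. By
Lemma~\ref{lem:filt}, we have $A^j\xi\in\cH_{n+j}$ for $\xi\in\cH_n$, and
\begin{equation}\label{eq:series}
 \sum_{j=0}^\infty\frac{s^j}{j!}\|A^j\xi\|\leq(1-2|h|s)^{-n}\|\xi\|
 \qquad\text{for } 0\leq s<\frac1{2|h|}.
\end{equation}
Let $T$ be the supremum of all $t\leq\pi/2$ with
$\cH_{\rm fin}\subseteq\dom(e^{tA})$. Then $T>0$ by \eqref{eq:series}. For
$|t|<T$, the operator $e^{tA}|_{\cH_n}$ is bounded by the Closed Graph Theorem.
Its norm $\psi(t)$ is a convex, hence continuous, function of $t$.

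\nin{\bf Step 1:} The estimate holds for $0\leq t<T$. Let $\xi\in\cH_n$ be a unit
vector and $\xi_t:=e^{tA}\xi$. By Lemma~\ref{lem:D}(b), $\xi_t$ is smooth. Put
\[ R:=\la\xi_t,\sN\xi_t\ra^{1/2}\quad\text{and}\quad X:=\frac{n\psi(t)}{\cos t}.\]
For a unit vector $z\in\fk$, we have $z\xi\in\cH_n$ and $\|z\xi\|\leq n$, so that
$\|e^{tA}z\xi\|\leq n\psi(t)$. If $z\in\fh_\fk$, then $e^{tA}z\xi=z\xi_t$, and thus
$\|z\xi_t\|\leq X$. If $z\in\fq_\fk$ and $y:=[h,z]$, then
$e^{tA}z\xi=(\cos t\cdot z+i\sin t\cdot y)\xi_t$, and therefore
\[ n^2\psi(t)^2\geq\cos^2t\,\|z\xi_t\|^2+\sin^2t\,\|y\xi_t\|^2
 -i\sin t\cos t\,\la\xi_t,[z,y]\xi_t\ra .\]
With \eqref{eq:nelson}, this leads to $\|z\xi_t\|^2\leq X^2+|[z,y]|\,XR$.
Further, $\xi_t\in Q_n\cH$ gives $\la\xi_t,\sC\xi_t\ra\leq X^2$. We sum over an
orthonormal basis of $\fk$ adapted to $\fh_\fk\oplus\fq_\fk$ and use
$\sN=\sC+2\Lambda^2$. The result is
\[ R^2\leq c_1(X^2+XR), \]
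where $c_1$ depends only on $(\g,h)$. Hence there is a $c\in\N$, depending only on
$(\g,h)$, with $\|A\xi_t\|\leq|h|R\leq cX$. Since
$\xi_t=\xi+\int_0^tA\xi_s\,ds$, we obtain
\[ \psi(t)\leq1+\int_0^t\frac{cn}{\cos s}\,\psi(s)\,ds .\]
As $\int_0^t(\cos s)^{-1}ds=\log\frac{1+\sin t}{\cos t}$, Gronwall's inequality
yields $\psi(t)\leq(2/\cos t)^{cn}$.

\nin{\bf Step 2:} $T=\pi/2$. Otherwise put $b:=(2/\cos T)^c$. For $0\leq t<T$ and
$\xi\in\cH_n$, Step~1 gives $\|A^je^{tA}\xi\|\leq b^{n+j}\|A^j\xi\|$. By
\eqref{eq:series}, $e^{tA}\xi\in\dom(e^{sA})$ for $0\leq s<(2|h|b)^{-1}$. This
bound on $s$ is independent of $n$ and $t$, which contradicts the definition of
$T$.
\end{proof}

\subsection{Boundary values}

For $w\in\cH_n$ and $z\in\cS_\pi$ we write $w[z]:=U_h(z-\pi i/2)w$. This is
holomorphic in $z$, and Theorem~\ref{thm:growth} says that
\begin{equation}\label{eq:wz}
 \|w[z]\|\leq\Big(\frac{2}{\sin\Im z}\Big)^{cn}\|w\| .
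\end{equation}
Let $N:=cn+1$ and $b_N(\lambda):=(1+\lambda^2)^{-N}e^{-\pi\lambda/2}$. On $\R$, the
function $b_N$ is bounded by a constant multiple of
$\int_0^{\pi/2}s^{2N-1}e^{(s-\pi/2)\lambda}\,ds$. By \eqref{eq:wz} and Minkowski's
inequality, $b_N(A)$ is defined and bounded on $\cH_n$. So
\begin{equation}\label{eq:beta}
 \beta(w)(\xi):=\la(1+A^2)^N\xi,\ b_N(A)w\ra,\qquad\xi\in\cH^\infty,
\end{equation}
defines a continuous linear map $\beta\colon\cH_n\to\cH^{-\infty}$. It satisfies
\begin{equation}\label{eq:betaD}
 \beta(w)(\xi)=\la\Delta^{-1/4}\xi,w\ra\qquad\text{for }\xi\in\cD .
\end{equation}
In particular, we obtain a well-defined injective map
$\beta\colon\cH_{\rm fin}\to\cH^{-\infty}$. It is the boundary value map
$\beta^+$ of \cite{FNO25}.

\begin{defn}\label{def:field} The {\it field net} of $U$ is
\[ \Hf(\cO):=\overline{\spann_\R}\big\{U(\phi)\beta(w)\colon
 \phi\in C_c^\infty(q^{-1}(\cO),\R),\ w\in\cH_{\rm fin}\cap\cH^J\big\}.\]
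\end{defn}

It satisfies (Iso) and (Cov) by construction, and (Add) by a partition of unity.
If $Q$ is an orthogonal projection commuting with $U(G_{\tau_h})$, then
$Q\Hf(\cO)\subseteq\Hf(\cO)$, and $Q\Hf$ is the field net of the
subrepresentation on $Q\cH$.

For $\nu>0$, we shall use the bounded operators
\begin{equation}\label{eq:Tnu}
 T_\nu:=\exp\Big(-\frac{A^2}{4\nu}-\frac{\pi A}{2}\Big),\qquad
 \|T_\nu\|\leq e^{\pi^2\nu/4}.
\end{equation}

\begin{lem}\label{lem:bv} For $w\in\cH_n\cap\cH^J$, the following assertions hold:
\begin{itemize}
\item[\rm(a)] $\beta(w)(\xi)=\lim_{\nu\to\infty}\la\xi,T_\nu w\ra$ for
 $\xi\in\cH^\infty$.
\item[\rm(b)] If $\chi\in C_c^\infty(\R,\R)$ and $\gamma(\supp\chi)\subseteq\cO$,
 then $\lim_{t\to0+}\int_\R\chi(s)\,w[s+it]\,ds$ exists in $\cH$ and belongs to
 $\Hf(\cO)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) follows from \eqref{eq:beta} and $T_\nu w=(1+A^2)^Ne^{-A^2/4\nu}b_N(A)w$.

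\nin(b) With the Schwartz function
$\hat\chi(\lambda)=\int\chi(s)e^{-is\lambda}ds$, the integral equals
\[ \hat\chi(A)(1+A^2)^Ne^{tA}b_N(A)w .\]
Since $b_N(A)w\in\dom(e^{\pi A/2})$, it converges in $\cH$. As a distribution
vector, the limit is $v_\chi=\int\chi(s)U(\exp sh)\beta(w)\,ds$. Let $(\phi_j)$ be
a real approximate identity in $C_c^\infty(G)$ with supports shrinking to $e$.
Then $U(\phi_j)v_\chi=U(\psi_j)\beta(w)$ for
$\psi_j(g)=\int\phi_j(g\exp(-sh))\chi(s)\,ds$. For large $j$, this function is
supported in $q^{-1}(\cO)$. Hence $v_\chi=\lim_jU(\phi_j)v_\chi\in\Hf(\cO)$.
\end{proof}

\section{The multipole expansion of localized vectors}\label{sec:multi}

In this section we show that vectors with a sufficiently small localization
region belong to the field net. No assumption on $U$ is needed.

\subsection{Decay of the multipole moments}

For $y\in\fh_\fp$, we consider the selfadjoint operator
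\[ Y_y:=i\,\partial U([h,y]),\qquad\text{so that}\qquad
 e^{isY_y}=U(\exp(-s[h,y]))\in U(K).\]

\begin{lem}\label{lem:transport}
Let $y\in\fh_\fp$ and let $I\ni0$ be a compact interval. If $U(\exp ty)v\in\sV$
for all $t\in I$, then $\Delta^{1/4}v\in\dom(e^{tY_y})$ and
\[ e^{tY_y}\Delta^{1/4}v=\Delta^{1/4}U(\exp ty)v\qquad\text{for } t\in I.\]
\end{lem}

\begin{proof}
Write $Y=Y_y$. By \eqref{eq:contr}, $w(t):=\Delta^{1/4}U(\exp ty)v$ is continuous
on $I$. For $\xi\in\cD$, \eqref{eq:comm} and Lemma~\ref{lem:lie}(a) give
$\Delta^{1/4}Y\xi=-y\Delta^{1/4}\xi$. Hence
\[ \frac{d}{dt}\la\xi,w(t)\ra
 =\frac{d}{dt}\la\Delta^{1/4}\xi,U(\exp ty)v\ra
 =\la-y\Delta^{1/4}\xi,U(\exp ty)v\ra=\la Y\xi,w(t)\ra .\]
As $\cD$ is a core for $Y$, the relation
$\la\xi,w(t)-w(0)\ra=\int_0^t\la Y\xi,w(s)\ra\,ds$ holds for all
$\xi\in\dom(Y)$. For the spectral projection $F$ of $Y$ belonging to a bounded
interval, it follows that $Fw(t)=e^{tY}Fw(0)$. Now let the interval increase to
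$\R$.
\end{proof}

\begin{thm}\label{thm:decay} {\rm(Multipole Decay Theorem)}
There exist $a,L_0>0$, independent of $U$, with the following property. If
$L\geq L_0$ and $v\in\cH$ satisfies $U(g)v\in\sV$ for all $g$ in the compact subset
$S_L:=B_LB_{L_0}K^h_e$ of $H$, then
\[ \|(P_n-P_{n-1})\Delta^{1/4}v\|\leq2e^{-aLn}\|v\|\qquad\text{for } n\geq2.\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:lie}(b), $\fk$ has a basis of the form
$\Ad(k_j)^{-1}[h,y_j]$ with $k_j\in K$ and unit vectors $y_j\in\fh_\fp$. Write
$Y_j:=Y_{y_j}$. Expressing an orthonormal basis in terms of this one, we find an
$a>0$ with
\begin{equation}\label{eq:basis}
 \max_j\|Y_jU(k_j)\xi\|\geq4a\|\Lambda\xi\|\qquad\text{for }\xi\in\dom(\Lambda).
\end{equation}
Choose $d$ as in Lemma~\ref{lem:lie}(c) for the finite set of all $k_j$, and put
$L_0:=\max(d,4d/a)$.

Let $P:=P_n-P_{n-1}$ and $\xi:=P\Delta^{1/4}v$. The space $P\cH$ is
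$K$-invariant, and on it we have $n/2\leq\Lambda\leq n$ and $\|Y_y\|\leq n|y|$.

\nin{\bf Step 1:} A lower bound. By \eqref{eq:basis}, there is an index $j$ with
$\|Y_jU(k_j)\xi\|\geq2an\|\xi\|$. The function $x\mapsto\cosh(2L\sqrt x)$ is convex
and increasing on $[0,\infty)$. So Jensen's inequality gives
\[ \la U(k_j)\xi,\cosh(2LY_j)U(k_j)\xi\ra\geq\cosh(4aLn)\|\xi\|^2 .\]
For a suitable sign $\sigma\in\{\pm1\}$, we thus have
\begin{equation}\label{eq:lower}
 \|e^{\sigma LY_j}U(k_j)\xi\|\geq\tfrac12e^{2aLn}\|\xi\| .
\end{equation}

\nin{\bf Step 2:} An upper bound. Write $k_j=\exp(-s[h,y])m$ as in
Lemma~\ref{lem:lie}(c), and consider the entire function
\[ F(\zeta):=e^{\sigma LY_j}e^{\zeta Y_y}U(m)\xi\in P\cH .\]
Then $F(is)$ is the vector in \eqref{eq:lower}. For $|\zeta|\leq L_0$, we have
$\|F(\zeta)\|\leq e^{2Ln}\|v\|$. For real $\zeta\in[-L_0,L_0]$, two applications of
Lemma~\ref{lem:transport} show that
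\[ F(\zeta)=P\Delta^{1/4}U\big(\exp(\sigma Ly_j)\exp(\zeta y)m\big)v ,\]
so that $\|F(\zeta)\|\leq\|v\|$ by \eqref{eq:contr}. Lemma~\ref{lem:two} now yields
\[ \|F(is)\|\leq e^{4dLn/L_0}\|v\|\leq e^{aLn}\|v\| .\]
Comparing with \eqref{eq:lower} completes the proof.
\end{proof}

\subsection{Summing the expansion}

\begin{thm}\label{thm:gen} {\rm(Local Generation Theorem)}
Each neighborhood $\cO$ of $o$ contains a neighborhood $\cO_0$ of $o$ such that
\[ \Hm(\cO_0)\subseteq\Hf(\cO) \]
holds for every antiunitary representation of $G_{\tau_h}$.
\end{thm}

\begin{proof}
Choose $\rho\in(0,1]$ with $\gamma([-2\rho,2\rho])\subseteq\cO$, and then
$L\geq L_0$ with
\begin{equation}\label{eq:L}
 e^{aL}>(13/\rho)^c .
\end{equation}
The compact set $S_L\subseteq H$ fixes $o$. So there is a neighborhood
$\cO_0\subseteq\cO$ of $o$ with $S_L.\cO_0\subseteq W$. These choices do not depend
on $U$.

Let $v\in\Hm(\cO_0)$, so that $U(S_L)v\subseteq\sV$. We have to show that
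$\la u,v\ra\in\R$ for each $u\in\Hf(\cO)'$. The projections $Q_r$ preserve
$\Hm(\cO_0)$ and converge strongly to $\1$. We may therefore assume that
$v=Q_rv$ for some $r\in\N$. Put
\[ w:=\Delta^{1/4}v,\qquad
 w_n:=(P_n-P_{n-1})w\in\cH_{\max(n,r)}\cap\cH^J,\qquad
 f_n(z):=\la u,w_n[z]\ra .\]
By Lemma~\ref{lem:bv}(b), the distributional boundary value of $f_n$ on
$(-2\rho,2\rho)$ is real. In view of \eqref{eq:wz}, Lemma~\ref{lem:reflect} shows
that $f_n$ extends holomorphically to
\[ \Sigma_\rho=\{z\colon|z|<\rho/2\}\cup\{z\colon\rho/4<\Im z<\pi/2\},\]
with $f_n(0)\in\R$ and
\[ \sup_{\Sigma_\rho}|f_n|\leq(13/\rho)^{c\max(n,r)}\|u\|\,\|w_n\| .\]
By Theorem~\ref{thm:decay} and \eqref{eq:L}, the series $f:=\sum_nf_n$ converges
uniformly on $\Sigma_\rho$. So $f$ is holomorphic and $f(0)\in\R$.

For $\rho/4<\Im z<\pi/2$, the same estimates show that $\sum_nw_n[z]$ converges in
$\cH$. Since $U_h(z-\pi i/2)$ is closed, its sum is
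$U_h(z-\pi i/2)w=U_h(z)v$. Hence $f(z)=\la u,U_h(z)v\ra$ on this strip, and
therefore on the connected set $\Sigma_\rho\cap\cS_\pi$. Letting $z\to0$, we obtain
$\la u,v\ra=f(0)\in\R$.
\end{proof}

\begin{cor}\label{cor:upper}
Every additive BW net $\sH$ satisfies $\sH(\cO)\subseteq\Hf(\cO)$ for all $\cO$.
\end{cor}

\begin{proof}
We have $\sH\subseteq\Hm$. By Theorem~\ref{thm:gen} and covariance, each point
$p\in\cO$ has a neighborhood $\cO_p\subseteq\cO$ with
$\sH(\cO_p)\subseteq\Hf(\cO)$. These subspaces generate $\sH(\cO)$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm:gen} uses only the fields smeared along the segment
$\gamma((-2\rho,2\rho))$. So the fields on a short piece of the worldline of the
geodesic observer generate all vectors localized in an open neighborhood of $o$.
\end{rem}

\section{Recovering the fields from a net}\label{sec:rec}

We now turn to the opposite inclusion. The difficulty is that the passage from $v$
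to one of its multipole moments is an average over $K$, which is not a local
operation on $M$.

\begin{defn}
We say that $U$ satisfies (Z) if $U(Z(G))$ spans a finite-dimensional space. We
say that $U$ has {\it bounded mass} if it satisfies (Z) and $\sC$ is bounded from
above.
\end{defn}

Condition (Z) is automatic if $Z(G)$ is finite. Irreducible representations have
bounded mass by Schur's Lemma.

\begin{lem}\label{lem:PW}
If $U$ satisfies {\rm(Z)}, then there exist a compact subset $K_1\subseteq K$ and
finite complex measures $\mu_n$ on $K_1$ with
$P_n=\int_{K_1}U(k)\,d\mu_n(k)$ for all $n\in\N$.
\end{lem}

\begin{proof}
The commutative $*$-algebra $\spann U(Z(G))$ is spanned by $U(Z_0)$ for a finite
set $Z_0$. Its minimal projections $E_\chi$ belong to characters $\chi$ of $Z(G)$.
As $K/Z(G)$ is compact, $E_\chi\cH$ is a direct sum of finite-dimensional
irreducible representations $\pi$ of $K$ with central character $\chi$ on $Z(G)$.
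Up to equivalence, only finitely many of them satisfy $\Lambda\leq n$. Let
$F\subseteq K$ be a relatively compact Borel fundamental domain for $Z(G)$, and
normalize Haar measure so that $F$ has volume~$1$. The isotypic projection for
$\pi$ is $\dim\pi\cdot\int_F\overline{\tr\pi(k)}\,U(k)E_\chi\,dk$. So we may take
$K_1=\overline FZ_0$.
\end{proof}

\begin{thm}\label{thm:min} {\rm(Minimality Theorem)}
Suppose that $U$ has bounded mass and that $\sH$ is a BW net satisfying {\rm(RS)}.
Then $\Hf(\cO)\subseteq\sH(\cO)$ for all open subsets $\cO\subseteq M$.
\end{thm}

\begin{proof}
Let $u\in\sH(\cO)'$ and $\phi\in C_c^\infty(q^{-1}(\cO),\R)$, and put
$\xi:=U(\phi)^*u\in\cH^\infty$. For large $n$, we have $Q_n=\1$ and thus
$\cH_n=P_n\cH$. We have to show that, for these $n$,
\begin{equation}\label{eq:goal}
 \Im\beta(w)(\xi)=0\qquad\text{for all } w\in P_n\cH^J .
\end{equation}

\nin{\bf Step 1:} Gaussian regularization. As $\supp\phi$ is compact, there exist
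$\delta>0$ and a neighborhood $\cO_1\subseteq W$ of $o$ with
$g\exp(sh).\cO_1\subseteq\cO$ for $g\in\supp\phi$ and $|s|\leq\delta$. Since
$\phi$ is real,
\begin{equation}\label{eq:vanish}
 \Im\la\xi,U_h(s)v_1\ra=0\qquad\text{for } v_1\in\sH(\cO_1),\ |s|\leq\delta .
\end{equation}
Let $\ell_\nu\colon\cH\to\C$ be the complex linear extension of the functional
$w\mapsto\Im\la\xi,T_\nu w\ra$ on $\cH^J$. By \eqref{eq:Tnu},
\begin{equation}\label{eq:big}
 \|\ell_\nu\|\leq e^{\pi^2\nu/4}\|\xi\| .
\end{equation}
For $v_1\in\sH(\cO_1)\subseteq\sV$, we have $\Delta^{1/4}v_1\in\cH^J$ and
\[ T_\nu\Delta^{1/4}v_1=e^{-A^2/4\nu}v_1
 =\sqrt{\nu/\pi}\int_\R e^{-\nu s^2}U_h(s)v_1\,ds .\]
With \eqref{eq:vanish} and
$\sqrt{\nu/\pi}\int_{|s|>\delta}e^{-\nu s^2}ds\leq e^{-\nu\delta^2}$, we get
\begin{equation}\label{eq:small}
 |\ell_\nu(\Delta^{1/4}v_1)|\leq e^{-\nu\delta^2}\|\xi\|\,\|v_1\|
 \qquad\text{for } v_1\in\sH(\cO_1).
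\end{equation}

\nin{\bf Step 2:} From $H$ to $K$. Take $K_1$ from Lemma~\ref{lem:PW} and the
corresponding $d$ from Lemma~\ref{lem:lie}(c). Choose $L\geq d$ so large that
\[ \frac{2d}{L}\Big(\delta^2+\frac{\pi^2}{4}\Big)\leq\frac{\delta^2}{2},\]
and then a neighborhood $\cO_2$ of $o$ with $B_LK^h_e.\cO_2\subseteq\cO_1$. We
claim that
\begin{equation}\label{eq:K}
 |\ell_\nu(U(k)\Delta^{1/4}v)|\leq e^{-\nu\delta^2/2}\|\xi\|\,\|v\|
 \qquad\text{for } v\in\sH(\cO_2),\ k\in K_1 .
\end{equation}
Write $k=\exp(-s[h,y])m$ as in Lemma~\ref{lem:lie}(c). For $t\in[-L,L]$, we have
$v_t:=U(\exp(ty)m)v\in\sH(\cO_1)$, so that Lemma~\ref{lem:transport} gives
\[ e^{tY_y}U(m)\Delta^{1/4}v=\Delta^{1/4}v_t .\]
Hence $f(\zeta):=\ell_\nu(e^{\zeta Y_y}U(m)\Delta^{1/4}v)$ is continuous for
$|\Re\zeta|\leq L$ and holomorphic for $|\Re\zeta|<L$. By \eqref{eq:contr} and
\eqref{eq:big}, it is bounded by $e^{\pi^2\nu/4}\|\xi\|\|v\|$. By
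\eqref{eq:small}, it is bounded on $[-L,L]$ by $e^{-\nu\delta^2}\|\xi\|\|v\|$.
Since $f(is)=\ell_\nu(U(k)\Delta^{1/4}v)$, the claim follows from
Lemma~\ref{lem:two} and the choice of $L$.

\nin{\bf Step 3:} Conclusion. Let $v\in\sH(\cO_2)$ and
$w:=P_n\Delta^{1/4}v\in\cH^J$. Integrating \eqref{eq:K} against $\mu_n$ shows that
$\ell_\nu(w)\to0$ for $\nu\to\infty$. By Lemma~\ref{lem:bv}(a), this means that
$\Im\beta(w)(\xi)=0$. By Lemma~\ref{lem:RS}(b), these vectors $w$ are dense in
$P_n\cH^J$. As $\beta$ is continuous on $\cH_n$, \eqref{eq:goal} follows.
\end{proof}

\section{The classification of additive nets}

In this section we combine the two inclusions.

\subsection{Representations of bounded mass}

\begin{thm}\label{thm:unique} {\rm(Uniqueness Theorem)}
Let $(U,\cH)$ be an antiunitary representation of $G_{\tau_h}$ of bounded mass, for
instance an irreducible one. If $\sH$ is a net on $M$ satisfying {\rm(Iso)},
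{\rm(Cov)}, {\rm(BW)} and {\rm(Add)}, then
\[ \sH(\cO)=\Hf(\cO)\qquad\text{for all open subsets }\cO\subseteq M .\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:RS}(a), $\sH$ satisfies (RS). So Theorem~\ref{thm:min} gives
$\Hf\subseteq\sH$, and Corollary~\ref{cor:upper} gives $\sH\subseteq\Hf$.
\end{proof}

The following existence theorem is not used in the proofs of our other theorems.
It is the main result of \cite{FNO25}, where it is derived from two hypotheses
that are verified there for linear groups and in \cite[Thm.~1]{Si24} in general.

\begin{thm}\label{thm:exist} {\rm(Frahm--Neeb--\'Olafsson, Simon)}
Let $G$ be simple, $H$ connected and $U$ an irreducible antiunitary representation
of $G_{\tau_h}$. Let $\mathcal E\neq\{0\}$ be a finite-dimensional subspace of
$\cH$, invariant under $U(K)$ and $J$. Then the net obtained by using only
$w\in\mathcal E\cap\cH^J$ in Definition~{\rm\ref{def:field}} is a BW net
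satisfying {\rm(RS)}.
\end{thm}

We call two nets {\it isomorphic} if there is a unitary operator that intertwines
the representations of $G$ and maps the local subspaces onto each other.

\begin{cor}\label{cor:class} {\rm(Classification)}
Let $G$ be simple and $H$ connected. Each irreducible antiunitary representation
of $G_{\tau_h}$ carries exactly one additive BW net on $M$, namely $\Hf$. Two such
nets are isomorphic if and only if the antiunitary representations are equivalent.
In particular, the nets in Theorem~{\rm\ref{thm:exist}} do not depend on
$\mathcal E$.
\end{cor}

\begin{proof}
The nets in Theorem~\ref{thm:exist} are additive, so the first and the last
assertion follow from Theorem~\ref{thm:unique}. An equivalence of antiunitary
representations clearly intertwines the field nets. Conversely, an isomorphism of
nets intertwines the modular conjugations $J$ of the subspaces $\sH(W)$.
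\end{proof}

\begin{ex} (de Sitter space)
Corollary~\ref{cor:class} applies to $M=\dS^d$, $d\geq3$, and all irreducible
antiunitary representations of the spin cover of $\SO_{1,d}(\R)_e$. No field
equation has to be assumed, and the exceptional and discrete series are included.
If $w_0\in\cH^J$ is a non-zero $K$-fixed vector in a non-trivial representation,
then $\beta(w_0)$ is the Klein--Gordon field of Bros and Moschella (\cite{BM96},
see also \cite{FNO25}). Its one-particle net is therefore the only additive BW net
in this representation.
\end{ex}

\subsection{General representations}

For linear groups and connected $H$, BW nets satisfying (RS) exist in all
antiunitary representations (\cite[\S4.2]{MN24}). In this case the hypotheses of
the next theorem can always be met.

\begin{thm}\label{thm:general}
Suppose that $U$ satisfies {\rm(Z)}, and let $\sH$ be a BW net satisfying
{\rm(RS)}. Then the following assertions hold:
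\begin{itemize}
\item[\rm(a)] If $Q$ is an orthogonal projection commuting with $U(G_{\tau_h})$
 whose range has bounded mass, then $Q\Hf(\cO)\subseteq\overline{Q\sH(\cO)}$ for
 all $\cO$. Equality holds if $\sH$ is additive.
\item[\rm(b)] $\Hf$ is an additive BW net, and it contains all other ones.
\item[\rm(c)] If $\sH$ is additive, then $\sH=\Hf$ if and only if
 $Q_r\sH(\cO)\subseteq\sH(\cO)$ for all $r\in\N$ and all $\cO$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The subspaces $\overline{Q\sH(\cO)}$ form a BW net satisfying (RS) in $Q\cH$.
So the inclusion follows from Theorem~\ref{thm:min}, and the equality from
Corollary~\ref{cor:upper}.

\nin(b) By (a), $Q_r\Hf(W)\subseteq Q_r\sV\subseteq\sV$ for all $r$, so that
$\Hf(W)\subseteq\sV$. This subspace is invariant under $U_h(\R)$. It is also
cyclic, because by Theorem~\ref{thm:gen} it contains some $\sH(\cO_0)$ with
$\cO_0\neq\emptyset$. A closed cyclic subspace of a standard subspace which is
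invariant under the modular group is the whole space (\cite{Lo08}). So $\Hf$
satisfies (BW). The last assertion is Corollary~\ref{cor:upper}.

\nin(c) The field net is invariant under all $Q_r$. If $\sH$ is invariant too, then
(a) gives $Q_r\Hf(\cO)\subseteq\sH(\cO)$, and we let $r\to\infty$.
\end{proof}

\begin{cor}\label{cor:vN} {\rm(Nets of von Neumann algebras)}
Suppose that $U$ satisfies {\rm(Z)}. Let $(\cM(\cO))_{\cO\subseteq M}$ be an
isotone covariant net of von Neumann algebras on $\cH$ with a $G$-invariant vector
$\Omega$ that is cyclic for all $\cO\neq\emptyset$. Suppose that $\Omega$ is
separating for $\cM(W)$, with modular objects $\Delta$ and $J$. Then
$\sH(\cO):=\overline{\{x\Omega\colon x=x^*\in\cM(\cO)\}}$ satisfies
\[ \overline{Q\sH(\cO_0)}\subseteq Q\Hf(\cO)\subseteq\overline{Q\sH(\cO)} \]
for $\cO_0\subseteq\cO$ as in Theorem~{\rm\ref{thm:gen}} and $Q$ as in
Theorem~{\rm\ref{thm:general}(a)}.
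\end{cor}

\begin{proof}
$\sH$ is a BW net satisfying (RS). Apply Theorems~\ref{thm:gen} and
\ref{thm:general}(a).
\end{proof}

So, whatever the interaction, the small scale localization of states of bounded
mass is that of free fields.

\begin{ex}\label{ex:conf} (Uniqueness can fail for unbounded mass)
De Sitter space $\dS^d$, $d\geq3$, embeds conformally into the Einstein universe.
Consider the one-particle net $\sH$ of a conformally covariant generalized free
scalar field of scaling dimension $\alpha>(d-2)/2$, restricted to $\dS^d$. It is
additive. The modular objects of all double cones act by conformal maps
(\cite{BGL93}). In particular, $\sH$ is a BW net for $G=\SO_{1,d}(\R)_e$.

If $\sH=\Hf$, then every spectral projection of $\sC$ preserves the standard
subspaces of all double cones, and hence commutes with their modular groups. These
generate the conformal group, which acts irreducibly. So $\sC$ is scalar, and the
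two-point function satisfies a Klein--Gordon equation. But this function is a
multiple of the power $-\alpha$ of the squared chordal distance, which solves such
an equation only for $\alpha\in\{0,(d-2)/2\}$. Therefore $\sH$ and $\Hf$ are two
different additive BW nets in the same representation.
\end{ex}

\section{The state--field correspondence}

The Uniqueness Theorem shows that additive nets are generated by fields. In this
section we determine all fields of an irreducible representation.

\begin{defn}
A distribution vector $\eta\in\cH^{-\infty}$ is {\it localized at $o$} if
$U(\phi)\eta\in\sV$ for all $\phi\in C_c^\infty(q^{-1}(W),\R)$.
\end{defn}

This holds whenever $\eta$ is a field of some BW net $\sH$, in the sense that
$U(\phi)\eta\in\sH(\cO)$ for all $\cO$ and all
$\phi\in C_c^\infty(q^{-1}(\cO),\R)$. No covariance under $H$ is required.

\begin{thm}\label{thm:statefield} {\rm(State--Field Theorem)}
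Let $U$ be irreducible. Then every distribution vector localized at $o$ is of the
form $\beta(w)$ for a unique $w\in\cH^{[K]}\cap\cH^J$, and it lies in a
finite-dimensional $\fh$-invariant subspace. If $U$ carries a BW net satisfying
{\rm(RS)}, then, conversely, all these vectors $\beta(w)$ are localized at $o$.
\end{thm}

\begin{proof}
The converse follows from Theorem~\ref{thm:min}. Let $\eta$ be localized at $o$.
By rescaling a fixed function on $\g$, we obtain a real approximate identity
$(\phi_\eps)$ with $\supp\phi_\eps\subseteq\{\exp x\colon|x|\leq\eps\}$ whose
derivatives of order $k$ have $L^1$-norm $O(\eps^{-k})$. Put
$v_\eps:=U(\phi_\eps)\eta$. As $\eta\in\cU(\g)\cH$, there is an $N$ with
$\|v_\eps\|=O(\eps^{-N})$.

Choose $\eps_0>0$ such that $\exp(x).o\in W$ for $|x|\leq\eps_0$, and put
$L:=\log(\eps_0/\eps)-L_0$. For small $\eps$, we have $L\geq L_0$. Each $g\in S_L$
satisfies $\|\Ad(g)\|\leq e^{L+L_0}=\eps_0/\eps$ and
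$g\exp(x).o=\exp(\Ad(g)x).o$. Hence $g\supp\phi_\eps\subseteq q^{-1}(W)$, and so
$U(g)v_\eps\in\sV$. For $w_\eps:=\Delta^{1/4}v_\eps\in\cH^J$,
Theorem~\ref{thm:decay} gives
\[ \|(P_n-P_{n-1})w_\eps\|\leq
 2\Big(\frac{e^{L_0}\eps}{\eps_0}\Big)^{an}\|v_\eps\|\qquad\text{for } n\geq2 .\]
Fix $n_1\in\N$ with $an_1>N$. Then $(\1-P_{n_1})w_\eps\to0$ for $\eps\to0$.

For $\xi\in\cD$, we have
\[ \la\xi,w_\eps\ra=\la\Delta^{1/4}\xi,v_\eps\ra
 \longrightarrow\eta(\Delta^{1/4}\xi).\]
As $P_{n_1}\cH$ is finite-dimensional and $\cD$ is dense,
$P_{n_1}\cD=P_{n_1}\cH$. It follows that $P_{n_1}w_\eps$, and hence $w_\eps$,
converges to some $w\in P_{n_1}\cH^J\subseteq\cH^{[K]}$. By \eqref{eq:betaD},
$\eta$ and $\beta(w)$ agree on $\cD$, which is dense in $\cH^\infty$. So
$\eta=\beta(w)$, and $w$ is unique because $\beta$ is injective.

Finally, \eqref{eq:comm} and \eqref{eq:betaD} imply that
\[ x\,\beta(w)=\beta(\kappa(x)w)\qquad\text{for } x\in\g,\quad
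 \kappa:=e^{\frac{\pi i}{2}\ad h}.\]
By Lemma~\ref{lem:lie}(a), $\kappa(\fh)\subseteq\fk_\C$. So $\beta(P_{n_1}\cH)$ is
a finite-dimensional $\fh$-invariant subspace containing $\eta$.
\end{proof}

In the situation of Corollary~\ref{cor:class}, the fields at $o$ thus form a real
form of the Harish-Chandra module $\cH^{[K]}$, with the action of $\g$ twisted by
$\kappa$. On $\dS^d$, the Lorentz types of the fields correspond to the $K$-types
of the representation.

\appendix

\section{Two estimates for holomorphic functions}

This appendix records the two classical estimates used above.

\begin{lem}\label{lem:two}
Let $F$ be a Hilbert space valued function, continuous on the half disc
$\{|\zeta|\leq L,\ \Im\zeta\geq0\}$ and holomorphic in its interior. Suppose that
$\|F\|\leq B$ everywhere and $\|F\|\leq b$ on $[-L,L]$, where $0<b\leq B$. Then
\[ \|F(is)\|\leq b\,(B/b)^{2s/L}\qquad\text{for } 0\leq s\leq L .\]
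\end{lem}

\begin{proof}
The function $\log\|F\|$ is subharmonic, and the harmonic measure of the
semicircle at $is$ is $\frac4\pi\arctan(s/L)\leq2s/L$.
\end{proof}

\begin{lem}\label{lem:reflect}
Let $N\in\N$ and $0<\rho\leq1$. Let $f$ be holomorphic on $\cS_\pi$ with
$|f(z)|\leq(2/\sin\Im z)^N$, and suppose that its distributional boundary value on
$(-2\rho,2\rho)$ is real. Then $f$ extends holomorphically to
\[ \Sigma_\rho=\{z\colon|z|<\rho/2\}\cup\{z\colon\rho/4<\Im z<\pi/2\},\]
with $f(0)\in\R$ and $|f|\leq(13/\rho)^N$ on $\Sigma_\rho$.
\end{lem}

\begin{proof}
By the reflection principle for distributional boundary values
(\cite[\S3.1]{Ho90}), $f$ extends across $(-2\rho,2\rho)$ with
$f(\overline z)=\overline{f(z)}$. For $0<|\Im z|\leq\pi/2$, we have
$|f(z)|\leq(\pi/|\Im z|)^N$. This gives the bound $(4\pi/\rho)^N$ on the strip. On
the circle $|z|=\rho$, we have $|z^2-\rho^2|=2\rho|\Im z|$. By the Maximum
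Principle,
\[ |f(z)(z^2-\rho^2)^N|\leq(2\pi\rho)^N\qquad\text{for }|z|\leq\rho .\]
For $|z|\leq\rho/2$, it follows that $|f(z)|\leq(8\pi/(3\rho))^N$.
\end{proof}

\end{document}
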